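\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,natbib,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Search cost reduces prices however consumers are divided among firms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consumers know their valuations, see one firm's price and pay to see the others. The finding that prices fall in this search cost has rested on firms starting with similar numbers of consumers. This paper removes that restriction. For weakly decreasing valuation densities with elasticity at least $-1$, there is at most one pure equilibrium. In a duopoly with any initial demands and costs, a firm that attracts switchers strictly cuts its price when search becomes costlier, and a firm that attracts none weakly raises it. The price cut extends to any number of firms if valuations are uniform, if each product is worth its cost to at most a quarter of consumers, or if firms are symmetric. Every increasing power density reverses it in a large market.
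\end{abstract}

Markets for energy, banking and insurance often have one seller that most consumers approach first. Such markets are a hard test of the finding of \citet{H20} that costlier search lowers prices. A large firm has many customers whom the search cost keeps from leaving and few outsiders whom it keeps from arriving, so it might be expected to raise its price. This paper shows that, under a condition on valuations alone, a duopolist of any size cuts its price as long as some consumers switch to it.

A consumer who pays to visit a firm values its product above the price by at least the search cost, so she tolerates a small unexpected price rise. Costlier search removes some of these switchers, which pushes the price down. It also shelters the firm's initial customers from competition, which pushes the price up. The second force would dominate at a large firm if the rival's price were held at a moderate level. In equilibrium, however, a small rival charges a high price to exploit its switchers, so few consumers leave the large firm to begin with. The rival also absorbs part of a higher search cost by cutting its own price. Once both effects are counted, the initial demands cancel from the comparison.

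The closest work is Theorem~3 of \citet{H20}, from which the model is taken.\footnote{Comparisons refer to the arXiv version. Of the journal version I have seen only the abstract.} It shows that duopoly prices weakly fall in any stable equilibrium, assuming strategic complementarity and
\[
\mu_if_i(P_i-s+w)+\mu_i(P_i-c_i)f_i'(P_i-s+w)\le\mu_jf_i(P_i+s+w)\quad\text{for all }w\in[0,1-s].
\]
Here $\mu_i$ is the initial demand, $f_i$ the valuation density, $P_i$ the price, $c_i$ the production cost and $s$ the search cost. With constant densities, this inequality holds for both firms only if $\mu_i=\mu_j$. The proof there allows some asymmetry, through a further condition on the equilibrium prices. Many firms are discussed informally. Theorem~\ref{thm:main} below uses only conditions on primitives, does not assume stability or complementarity, and gives a strict decrease. It does assume weakly decreasing densities, so the two sets of hypotheses are not nested.

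\citet{H21} studies $n$ firms whose prices are observed before consumers switch, and also needs approximately equal initial demands. The hold-up of consumers who have sunk a search cost goes back to \citet{D71}. Prices fall in the search cost for other reasons when they are advertised \citep{CDK,HMP}, when consumers seek several products \citep{Z14}, or when those with high search costs stop participating \citep{MSW}.

The uniqueness proof below is a dominant diagonal argument, as in \citet{MR}. It obtains complementarity from log-concavity, as \citet{Q14} does for observed prices.

Section~\ref{sec:model} describes the market and Section~\ref{sec:results} proves the main result. Section~\ref{sec:ext} treats existence and increasing densities. Section~\ref{sec:disc} states what remains open.

\section{Horizontally differentiated oligopoly}\label{sec:model}

Firms $i=1,\dots,n$, with $n\ge2$ and unit costs $c_i\in[0,1)$, choose prices simultaneously. Each of a unit mass of consumers knows her valuations $v_i\in[0,1]$. These are independent, with cdfs $F_i$ and densities $f_i$. Above one, $F_i=1$ and $f_i=0$.

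A fraction $\mu_i>0$ of consumers, independent of valuations, starts at firm $i$ and sees its price, with $\sum_i\mu_i=1$. Each further price costs $s>0$ to see. A consumer may stop at any time and buy one unit from a firm whose price she has seen, or exit with nothing. An unexpected price does not change her beliefs about other prices. In a \emph{pure equilibrium}, consumers correctly expect a price vector $P$ and search optimally, and no firm gains by changing its price.

The following assumption holds throughout, except in Proposition~\ref{prop:power}.

\begin{assumption}\label{as}
Each $f_i$ is positive and continuously differentiable on $(0,1]$, with $f_i'\le0$ and $f_i(v)+(v-c_i)f_i'(v)\ge0$ for $v\in(c_i,1]$.
\end{assumption}

The two inequalities appear in Lemmas 1 and 2 of \citet{H20}. They allow the uniform density, densities proportional to $e^{-\lambda v}$ with $0\le\lambda\le1$, the cdfs $v^\alpha$ with $0<\alpha\le1$, and mixtures of these. The second says that $(v-c_i)f_i(v)$ is nondecreasing. The first makes $F_i$ concave on $[0,\infty)$, hence log-concave, with
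\begin{equation}\label{conc}
vf_i(v)\le F_i(v),\qquad F_i(v)\ge \frac{v}{v'}F_i(v')\quad\text{for }0<v\le v'.
\end{equation}

\section{Demand and the response of prices to the search cost}\label{sec:results}

Write
\[
m_i=P_i-c_i,\qquad u_i=1-P_i,\qquad T_i=P_i+s,\qquad t_i=\max\{0,1-T_i\}.
\]
Thus $m_i$ is the markup and $T_i$ is the full price to an outsider. Call firm $i$ \emph{active} if $T_i<1$, which is exactly when it attracts switchers. For $z\ge0$, let
\[
G_i(z)=\prod_{j\ne i}F_j(T_j+z),\qquad K_i(z)=\sum_{k\ne i}\mu_kF_k(P_k+z)\prod_{j\ne i,k}F_j(T_j+z).
\]
The best alternative to $i$ is worth at most $z$ for a fraction $G_i(z)$ of the consumers starting at $i$, and for a mass $K_i(z)$ of the others.

An outsider visits $i$ if $v_i-T_i$ beats her best alternative. On seeing the actual price $p$, she buys if $v_i-p$ beats it too. Demand at $p$ is therefore
\begin{equation}\label{demand}
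\mu_i\int_p^1f_i(v)G_i(v-p)\,dv+\int_{\hat p}^1f_i(v)K_i(v-\hat p)\,dv,\qquad \hat p=\max\{p,T_i\},
\end{equation}
where integrals over empty ranges are zero. The second term is constant for $p$ near $P_i$. Each firm can earn a positive profit, so a pure equilibrium has $P_i\in(c_i,1)$ and satisfies the first-order conditions
\begin{equation}\label{foc}
D_i:=\mu_iA_i+N_i=\mu_im_ia_i,\qquad i=1,\dots,n,
\end{equation}
where
\begin{gather*}
A_i=\int_0^{u_i}f_i(P_i+z)G_i(z)\,dz,\qquad N_i=\int_0^{t_i}f_i(T_i+z)K_i(z)\,dz,\\
a_i=f_i(P_i)G_i(0)+\int_0^{u_i}f_i(P_i+z)G_i'(z)\,dz\le f_i(P_i)G_i(u_i).
\end{gather*}
Put $\phi_i(z)=f_i(P_i+z)+m_if_i'(P_i+z)$, which lies between $0$ and $f_i(P_i+z)$. Integration by parts gives
\begin{equation}\label{parts}
A_i-m_ia_i=\int_0^{u_i}\phi_i(z)G_i(z)\,dz-m_if_i(1)G_i(u_i).
\end{equation}

The first lemma shows that there is no need to select among pure equilibria.

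\begin{lemma}\label{lem:unique}
For each $s>0$, the system~\eqref{foc} has exactly one solution $P(s)$ in $\prod_i(c_i,1)$. It is locally Lipschitz in $s$.
\end{lemma}

\begin{proof}
The function $\Pi_i=D_i-\mu_im_ia_i$ is continuous on $\prod_j[c_j,1]$. (At $P_i=0$, use $m_ia_i\le F_i(P_i)$.) It is positive at $P_i=c_i$ and negative at $P_i=1$. By the Poincar\'e--Miranda theorem, a continuous map on a box whose $i$th coordinate has opposite signs on the two $i$th faces has a zero. So a solution exists, and it is interior.

Let $d_j=P_j-P_i$ and $\Psi_i=\Pi_i/G_i(u_i)$. By~\eqref{parts},
\begin{align}\label{psi}
\Psi_i={}&\mu_i\int_{P_i}^1[f_i(v)+m_if_i'(v)]\prod_{j\ne i}\frac{F_j(v+d_j+s)}{F_j(1+d_j+s)}\,dv-\mu_im_if_i(1)\notag\\
&+\sum_{k\ne i}\mu_k\int_{T_i}^1f_i(v)\frac{F_k(v+d_k-s)}{F_k(1+d_k+s)}\prod_{j\ne i,k}\frac{F_j(v+d_j)}{F_j(1+d_j+s)}\,dv.
\end{align}
The integrands are nonnegative, and log-concavity makes each ratio nondecreasing in its $d_j$. So $\Psi_i$ is nondecreasing in each $d_j$. At fixed $d$, it falls in $P_i$ at rate at least $\mu_if_i(1)$.

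Let $P$ and $\tilde P$ be solutions at $s$ and $\tilde s$, and let $i$ maximise $\delta=|\tilde P_i-P_i|$. If $\tilde P_i\ge P_i$, then $\tilde d\le d$, so
\[
0=\Psi_i(\tilde P,\tilde s)\le\Psi_i(P,\tilde s)-\mu_if_i(1)\delta.
\]
The other case is symmetric. In both, $\mu_if_i(1)\delta\le|\Psi_i(P,\tilde s)-\Psi_i(P,s)|$. This gives uniqueness and continuity. As $\Psi_i$ is locally Lipschitz, it also gives the Lipschitz property.
\end{proof}

From now on, everything is evaluated at $P(s)$, and a dot denotes the derivative in $s$. Let $G_{ij}$ and $K_{ij}$ be defined like $G_i$ and $K_i$, with both $i$ and $j$ omitted from all sums and products. Set
\begin{align*}
S_i&=a_i+\phi_i(0)G_i(0),\qquad X_i=f_i(T_i)K_i(0),\\
Y_{ij}&=\mu_j\int_0^{t_i}f_i(T_i+z)f_j(P_j+z)G_{ij}(z)\,dz,\\
Z_{ij}&=\int_0^{t_i}f_i(T_i+z)f_j(T_j+z)K_{ij}(z)\,dz,\\
E_{ij}&=\mu_i\int_0^{u_i}\phi_i(z)f_j(T_j+z)G_{ij}(z)\,dz-\mu_im_if_i(1)f_j(T_j+u_i)G_{ij}(u_i).
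\end{align*}
Read $f_i(T_i)$ and $f_j(T_j+u_i)$ as zero when the argument equals one. The terms $X_i$, $Y_{ij}$ and $Z_{ij}$ count switchers to $i$ who are indifferent to, respectively, exiting, staying at $j$, and switching to $j$ instead.

\begin{lemma}\label{lem:deriv}
For almost every $s$ and every $i$,
\begin{equation}\label{lin}
\mu_iS_i\dot P_i+X_i(1+\dot P_i)=\sum_{j\ne i}\bigl[E_{ij}(\dot d_j+1)+Y_{ij}(\dot d_j-1)+Z_{ij}\dot d_j\bigr],
\end{equation}
where $\dot d_j=\dot P_j-\dot P_i$. Moreover,
\[
S_i>0,\qquad Z_{ij}=Z_{ji},\qquad E_{ij}\le Y_{ji},\qquad E_{ij}+Y_{ij}+Z_{ij}\ge0.
\]
If $i$ is active, then $X_i>0$. Otherwise $X_i=Y_{ij}=Z_{ij}=E_{ji}=0$.
\end{lemma}

\begin{proof}
Differentiate $\Pi_i=0$, written as~\eqref{psi} without the denominators and with $m_if_i(1)$ multiplied by $G_i(u_i)$. The only kinks are at $T_i=1$ and $T_j+u_i=1$. They do not matter, because a Lipschitz function has derivative zero almost everywhere on each level set.

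At a solution, $E_{ij}+Y_{ij}+Z_{ij}$ is $G_i(u_i)$ times the right derivative of $\Psi_i$ in $d_j$, so it is nonnegative. The remaining claims follow from the definitions and $0\le\phi_i(z)\le f_i(P_i+z)$.
\end{proof}

The next lemma describes what would have to happen for an active firm's price not to fall.

\begin{lemma}\label{lem:tau}
Suppose~\eqref{lin} holds and some active firm has $\dot P\ge0$. Then there are an active firm $i$ and numbers $\tau_j$ with the following properties. For active $j$, $\tau_j\in[0,1]$, with $\tau_i=1$. For inactive $j$, $\tau_j=2$. Every active $j$ with $\tau_j>0$ satisfies
\begin{equation}\label{star}
X_j\tau_j\le\mu_jS_j(1-\tau_j)+\sum_{l\ne j}\bigl[E_{jl}(1+\tau_l-\tau_j)-Y_{jl}(1+\tau_j-\tau_l)+Z_{jl}(\tau_l-\tau_j)\bigr].
\end{equation}
In particular,
\begin{equation}\label{stari}
X_i\le\sum_{l\ne i\ \mathrm{active}}\bigl[E_{il}\tau_l-Y_{il}(2-\tau_l)-Z_{il}(1-\tau_l)\bigr].
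\end{equation}
\end{lemma}

\begin{proof}
Let $i$ have the largest $\dot P_i$ among active firms, and first put $\tau_j=1+\dot P_j-\dot P_i$ for all $j$. Since $\dot P_i\ge0$, equation~\eqref{lin} gives~\eqref{star} for every firm. Active firms have $\tau_j\le1$. For inactive $k$, \eqref{star} reads
\[
\mu_kS_k(\tau_k-1)\le\sum_{l\ \mathrm{active}}E_{kl}(1+\tau_l-\tau_k),
\]
with $E_{kl}\ge0$, so $\tau_k\le2$.

Now raise each inactive $\tau_k$ to $2$ and each negative active $\tau_l$ to $0$. The coefficient of $\tau_l$ in~\eqref{star} is $E_{jl}+Y_{jl}+Z_{jl}\ge0$, so the inequality survives for every $j$ whose own number is unchanged.
\end{proof}

It is useful to count sales in the market with firm $i$ removed. For $l\ne i$, let $L_{il}=\mu_iG_{il}+K_{il}$ and
\[
\kappa_l(z)=\mu_lf_l(P_l+z)G_{il}(z)+f_l(T_l+z)K_{il}(z),\qquad
\beta_l(z)=\kappa_l(z)+\mu_if_l(T_l+z)G_{il}(z).
\]
Then $K_i'=\sum_l\kappa_l$ and $K_i'+\mu_iG_i'=\sum_l\beta_l$. Integrating,
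\begin{equation}\label{acc}
K_i(y)=\sum_{l\ne i}\Bigl(\mu_l-\int_y^\infty\!\kappa_l\Bigr),\qquad
K_i(y)-\mu_i[1-G_i(y)]=\sum_{l\ne i}\Bigl(\mu_l-\int_y^\infty\!\beta_l\Bigr).
\end{equation}
The actual market is related to this one by
\begin{equation}\label{rem}
G_l=F_i(T_i+z)G_{il},\qquad K_l=\mu_iF_i(P_i+z)G_{il}+F_i(T_i+z)K_{il}\ge F_i(P_i+z)L_{il}.
\end{equation}
With uniform valuations, $a_l=G_l(u_l)\le1$, so $D_l\le\mu_lP_l$ and
\begin{equation}\label{B}
N_l/P_l+\mu_lA_l\le\mu_l.
\end{equation}

The last preliminary result bounds prices from below.

\begin{lemma}\label{lem:bounds}
(i) If $n=2$, then $u_j\le2.15\,m_j$, and hence $P_j\ge p_0:=1/3.15$, for both firms.
(ii) If all valuations are uniform, then $P_j\ge1/2$ for all $j$.
\end{lemma}

\begin{proof}
(i) Let $i$ have the larger ratio $\rho=u_i/m_i$, and let $j$ be its rival. If $P_j\ge P_i$, then $T_j\ge m_i$. Otherwise $u_j>u_i$, so $T_j\ge m_j\ge u_j/\rho>m_i$. In both cases \eqref{conc} gives $G_i(z)/G_i(u_i)\ge(m_i+z)/(m_i+u_i)$. Since $N_i\ge0$, equations \eqref{foc} and~\eqref{parts} imply
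\[
\int_0^{u_i}(m_i+z)\phi_i(z)\,dz\le m_i(m_i+u_i)f_i(1).
\]
After integration by parts, this is $\int_0^{u_i}zf_i(P_i+z)\,dz\le m_i^2f_i(P_i)$. Using $f_i(P_i+z)\ge m_if_i(P_i)/(m_i+z)$ gives $\rho-\ln(1+\rho)\le1$, so $\rho<2.15$.

(ii) Let $i$ have the lowest price, so that $t_l\le t_i$ for all $l$ and $G_i=1$ above $t_i$. By~\eqref{acc},
\[
D_i-\mu_iu_i=\int_0^{t_i}\bigl(K_i-\mu_i(1-G_i)\bigr)\,dy=\sum_{l\ne i}\Bigl(\mu_lt_i-\int_0^\infty\min\{z,t_i\}\beta_l(z)\,dz\Bigr).
\]
By~\eqref{rem}, $\min\{z,t_i\}G_{il}\le t_iG_l$. For active $l$ and $z\le t_l$,
\[
zL_{il}\le\frac{t_l}{P_i+t_l}K_l\le\frac{t_i}{P_l}K_l,
\]
because $t_i(P_i+t_l)-t_lP_l=P_i(t_i-t_l)+t_l^2\ge0$. So each integral in the sum is at most $t_i(\mu_lA_l+N_l/P_l)$, which is at most $t_i\mu_l$ by~\eqref{B}. Hence $\mu_iu_i\le D_i\le\mu_iP_i$.
\end{proof}

The main result follows. Its first three cases place no restriction on initial demands, and its last three allow any number of firms.

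\begin{thm}\label{thm:main}
Every pure equilibrium has prices $P(s)$. Suppose at least one of the following holds:
\begin{enumerate}[(a)]
\item there are two firms;
\item all valuations are uniform on $[0,1]$;
\item $1-F_j(c_j)\le1/4$ for every firm $j$;
\item all firms have the same $F_j$, $c_j$ and $\mu_j$.
\end{enumerate}
Then each firm's price is strictly decreasing on every interval of search costs on which that firm is active.
\end{thm}

\begin{proof}
The first claim is Lemma~\ref{lem:unique}. Since $P$ is locally Lipschitz, it suffices to show that every active firm has $\dot P<0$ wherever~\eqref{lin} holds. Suppose not, and take $i$ and $\tau$ from Lemma~\ref{lem:tau}. Each case leads to a contradiction.

\medskip\noindent\textbf{Case (a).}
\emph{Step 1: eliminating the initial demands.} Let $j$ be the rival. By~\eqref{stari}, $j$ is active, $\tau_j>0$ and $E_{ij}>0$. With $E_{ji}\le Y_{ij}$, the inequalities for the two firms give
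\[
X_i+Y_{ij}(2-\tau_j)\le E_{ij}\tau_j,\qquad (X_j+Y_{ji})\tau_j\le\mu_jS_j(1-\tau_j)+Y_{ij}(2-\tau_j).
\]
Multiply the second by $\theta=E_{ij}/(X_j+Y_{ji})\le1$ and add the first, to get $X_i\le\theta\mu_jS_j(1-\tau_j)$. The first also gives $X_i\le E_{ij}\tau_j$. Eliminating $\tau_j$,
\[
E_{ij}\ge X_i\Bigl(1+\frac{X_j+Y_{ji}}{\mu_jS_j}\Bigr).
\]
Write $p=P_i$, $q=P_j$, $w=u_j$, and drop the index $i$ from $f,F,\phi,m,u,T,t$. Let $H=m_ja_j-A_j$, so that $N_j=\mu_jH>0$. As $X_i=\mu_jf(T)F_j(q)$,
\begin{equation}\label{a1}
E_{ij}\ge f(T)F_j(q)\Bigl(\frac{N_j}{H}+\frac{X_j+Y_{ji}}{S_j}\Bigr).
\end{equation}
Since $f_j$ is nonincreasing, there is a measure $\nu$ on $[0,t_j]$ with $f_j(T_j+z)=\nu([z,t_j])$. With $\Phi(y)=\int_0^y\phi$,
\begin{gather*}
E_{ij}\le\mu_i\int\Phi(\min\{y,u\})\,d\nu(y),\qquad X_j+Y_{ji}=\mu_i\int F(p+y)\,d\nu(y),\\
N_j=\mu_i\int\!\!\int_0^yF(p+z)\,dz\,d\nu(y).
\end{gather*}
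So \eqref{a1} implies that, for some $y\in(0,\min\{t_j,u\}]$,
\begin{equation}\label{a2}
\Phi(y)\ge f(T)F_j(q)\Bigl(\frac1H\int_0^yF(p+z)\,dz+\frac{F(p+y)}{S_j}\Bigr).
\end{equation}

\emph{Step 2: eliminating the rival's distribution.} Let
\[
r=\min\{1,T+w\},\qquad\gamma=\frac{F(r)}r,\qquad h=r-\int_0^w\frac{\min\{1,T+z\}}{q+z}\,dz,\qquad\Lambda=\frac{rh}q.
\]
By~\eqref{conc}, $F(v)\ge\gamma\min\{1,v\}$ for $v\le T+w$. Also $a_j\le\gamma rf_j(q)$ and $f_j(q+z)\ge m_jf_j(q)/(m_j+z)$. Therefore $S_j\le2\gamma rf_j(q)$ and
\[
0<H\le\gamma m_jf_j(q)\Bigl(r-\int_0^w\frac{\min\{1,T+z\}}{m_j+z}\,dz\Bigr)\le\gamma qf_j(q)h.
\]
Apply the inequality of arithmetic and geometric means (AM--GM) to the bracket in~\eqref{a2}, and use $F_j(q)\ge qf_j(q)$. This yields
\begin{equation}\label{a3}
\Lambda\,\Phi(y)^2\ge f(T)^2\,y(p+y)(2p+y).
\end{equation}

Next, $\Lambda\le1$. If $T<q$, put $\delta=q-T$. Then $r=1-\delta$ and $h=q+\delta[\ln(1/q)-1]\le q(1+\delta)$, because $q\ge p_0$. If $T\ge q$, then $r=1$ and
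\[
h=q-\int_q^1\frac{\min\{T-q,1-v\}}v\,dv.
\]
The numerator integrates to $(w^2-t^2)/2\ge0$. Both it and $1/v$ are nonincreasing, and the mean of $1/v$ is at least $2/(1+q)$. Chebyshev's integral inequality (for similarly ordered functions, the mean of the product is at least the product of the means) gives
\begin{equation}\label{a4}
\Lambda\le1-\frac{w^2-t^2}{q(1+q)}\qquad\text{if }T\ge q.
\end{equation}

\emph{Step 3: eliminating the firm's own distribution.} Let $M=u/2.15$. By Lemma~\ref{lem:bounds}, $M\le m$ and $M\le p_0\le p$. For $y\le M$,
\[
\Phi(y)\le yf(p)+m[f(p+y)-f(p)]\le yf(p+y).
\]
As $\phi(z)\le f(p+z)$, it follows that $\Phi(y)\le yf(p+y')$ for all $y$, where $y'=\min\{y,M\}$. The function $(M+z)f(p+z)$ is nondecreasing, so $f(p+y')\le Cf(T)$ with $C=\max\{1,(M+s)/(M+y')\}$. Thus \eqref{a3} gives
\[
\Lambda C^2\ge\frac{(p+y)(2p+y)}y\ge(3+2\sqrt2)p>5.8p>1.
\]
Hence $C=(M+s)/(M+y')$. I claim that
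\begin{equation}\label{a5}
\Lambda(M+s)^2\ge15.9\,(Mp)^{3/2}.
\end{equation}
If $y\le M$, apply $x+y\ge4(x^3y/27)^{1/4}$ to each factor of $(M+y)^2(p+y)(2p+y)$. The resulting constant is $2^{3/4}\cdot256/27>15.9$. If $y>M$, then $s<u$ gives $C\le1.575$, so $p<0.43$ and $M>p/2$. Then $\Lambda(M+s)^2\ge23.2M^2p>15.9(Mp)^{3/2}$.

\emph{Step 4: the contradiction.} As $\Lambda\le1$ and $M+s\le3.15M$, inequality \eqref{a5} gives $M\ge2.56p^3$. Since $M<0.32$, this forces $p<1/2$. So $Mp=p(1-p)/2.15\ge p_0^2$, and
\begin{equation}\label{a6}
\Lambda(p_0+s)^2\ge15.9\,p_0^3>0.508.
\end{equation}
In particular $s>0.39$, so $T>0.7>1-s>q$ and \eqref{a4} applies. Let $u_0=1-p_0$. From $w>s$ and $0<t\le u_0-s$,
\[
\Lambda\le1-\frac{u_0(2s-u_0)}{(1-s)(2-s)}.
\]
Put $x=2s-0.74\in(0,0.63)$. The numerator is at least $0.682x+0.039$ and the denominator is at most $1.027-0.97x$. Their ratio exceeds $x$, because $0.97x^2-0.345x+0.039$ has no real root. So $\Lambda\le1.74-2s$, and AM--GM gives
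\[
\Lambda(p_0+s)^2\le\Bigl(\frac{2p_0+1.74}3\Bigr)^3<0.5,
\]
contradicting~\eqref{a6}.

\medskip\noindent\textbf{Case (b).}
By Lemma~\ref{lem:bounds}, every $u_j\le1/2$, and so $s<1/2$. The plan is to combine firm $i$'s inequality with the sum of all the inequalities.

\emph{Step 1: firm $i$'s inequality.} Let $O_l=\int_{t_i}^\infty\kappa_l$. Here $Y_{il}+Z_{il}=\int_0^{t_i}\kappa_l$ and $X_i=K_i(0)$. An inactive firm $k$ has $\int_0^\infty\kappa_k\le\mu_ku_k\le\mu_k/2$. So \eqref{stari}, \eqref{acc} and $E_{il}\le Y_{li}$ give
\begin{equation}\label{b1}
0\le\sum_{l\ne i\ \mathrm{active}}\bigl[(Y_{li}+Z_{il})\tau_l+O_l-\mu_l\bigr]-\frac12\sum_{k\ \mathrm{inactive}}\mu_k.
\end{equation}

\emph{Step 2: the sum.} In~\eqref{star}, replace $E_{jl}$ by $Y_{lj}$. This is allowed because $1+\tau_l-\tau_j\ge0$, and it makes the bracket antisymmetric in $j$ and $l$. Now sum over active $j$ with $\tau_j>0$. Brackets for two such firms cancel. The bracket is at most $Y_{lj}(1-\tau_j)$ if $\tau_l=0$, and at most $Y_{jl}$ if $l$ is inactive. Since $\sum_lY_{lj}=\mu_j[G_j(u_j)-G_j(0)]\le\mu_j$ and $S_j=G_j(u_j)+G_j(0)$,
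\begin{equation}\label{b2}
0<X_i\le\sum_{l\ne i\ \mathrm{active}}\bigl[2\mu_l(1-\tau_l)-X_l\tau_l\bigr]+\sum_{k\ \mathrm{inactive}}\mu_k.
\end{equation}
Add $u_i/2$ times~\eqref{b2} to~\eqref{b1}. The inactive firms contribute at most zero, so some active $l\ne i$ has
\begin{equation}\label{b3}
(Y_{li}+Z_{il})\tau_l+O_l-\mu_l+u_i\mu_l(1-\tau_l)-\tfrac12u_iX_l\tau_l>0.
\end{equation}
The left side is affine in $\tau_l$, so it suffices to refute~\eqref{b3} at $\tau_l=0$ and $\tau_l=1$.

\emph{Step 3: $\tau_l=0$.} The left side is $O_l-\mu_lP_i$. If $P_l\le P_i$, then \eqref{rem} gives $O_l\le D_l\le\mu_lP_i$. Otherwise $t_l<t_i$, and $O_l\le\mu_l\max\{0,u_l-t_i\}\le\mu_ls\le\mu_lP_i$.

\emph{Step 4: $\tau_l=1$.} By the definitions and~\eqref{B},
\[
Y_{li}+Z_{il}+O_l-\mu_l\le\int_0^{t_l}L_{il}+\mu_lA_l-\mu_l\le\int_0^{t_l}L_{il}-\frac{N_l}{P_l}=:\Delta.
\]
It remains to show $\Delta\le u_iX_l/2$. If $P_l\le P_i$, then \eqref{rem} gives $\int_0^{t_l}L_{il}\le N_l/P_i$, so $\Delta\le0$.

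Suppose $P_l>P_i$, so that $P_l-P_i=t_i-t_l$. As $L_{il}$ is nondecreasing, \eqref{rem} and Chebyshev's inequality give $N_l\ge(P_i+t_l/2)\int_0^{t_l}L_{il}$. Also $K_l(z)\le(1-\mu_l)(T_i+z)$, so $N_l\le(1-\mu_l)t_l(T_i+t_l/2)$. Using $t_l(t_i-3t_l/2)\le t_i^2/6$ and $P_i,P_l\ge1/2$,
\begin{equation}\label{b4}
\Delta\le N_l\,\frac{t_i-3t_l/2}{(P_i+t_l/2)P_l}\le(1-\mu_l)(1+2s)\frac{t_i^2}3.
\end{equation}

To bound $X_l$, note that every $j\ne i$ satisfies
\[
D_j/\mu_j\le(1-u_j)\min\{1,1-t_i+u_j\}\le1-t_i+t_i^2/4\le1-7t_i/8,
\]
and that $D_i/\mu_i\le1-t_i$. So at least $7t_i/8$ of the consumers exit. Each of them has $v_j<T_j$ for all $j$, so $G_l(0)\ge7t_i/8$. Since $P_k/T_k\ge1/(1+2s)$,
\begin{equation}\label{b5}
X_l=G_l(0)\sum_{k\ne l}\frac{\mu_kP_k}{\min\{1,T_k\}}\ge\frac{7(1-\mu_l)t_i}{8(1+2s)}.
\end{equation}
By~\eqref{b4} and~\eqref{b5}, it is enough that $(1+2s)^2t_i/u_i\le21/16$. This holds because $t_i/u_i\le1-2s$ and $(1+2s)^2(1-2s)\le32/27$.

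\medskip\noindent\textbf{Case (c).}
Let $\lambda=1-G_i(0)$ and $C=f_i(P_i)/f_i(T_i)$. By~\eqref{stari}, $X_i\le\sum_lY_{li}\le\mu_if_i(P_i)\lambda$, that is, $K_i(0)\le C\mu_i\lambda$.

Each rival has $D_l/\mu_l\le m_lf_l(P_l)\le1-F_l(c_l)\le1/4$. As $F_i(P_i)\ge3/4$, \eqref{rem} gives $\int_0^\infty\beta_l\le\mu_l/3$. Hence \eqref{acc} implies
\[
K_i(0)-\mu_i\lambda\ge\tfrac23(1-\mu_i).
\]
Combined with $K_i(0)\le(1-\mu_i)(1-\lambda)$, this gives $\lambda\le(1-\mu_i)/3$. Combined with $K_i(0)\le C\mu_i\lambda$, it then gives $\mu_i(C-1)\ge2$.

On the other hand, Assumption~\ref{as} and~\eqref{foc} give
\[
(1-\lambda)m_if_i(P_i)\ln(1+u_i/m_i)\le A_i\le m_ia_i\le m_if_i(P_i).
\]
So $C\le1+u_i/m_i\le e^{3/(2+\mu_i)}$. The function $\mu(e^{3/(2+\mu)}-1)$ has derivative at least $2e/3-1>0$ on $[0,1]$. Thus $\mu_i(C-1)\le e-1<2$.

\medskip\noindent\textbf{Case (d).}
By uniqueness all prices are equal, so $E_{il}\le Y_{li}=Y_{il}$. Then \eqref{stari} gives $X_i\le0$.
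\end{proof}

The proof does not require a higher search cost to lower every firm's preferred price at fixed rival prices. It uses the rivals' own first-order conditions to limit both how many consumers they take from firm $i$ and how fast their full prices can rise.

\subsection{Firms without switchers}

Let $P_i^\circ$ be the monopoly price, the unique solution of $1-F_i(p)=(p-c_i)f_i(p)$. If no firm is active, then \eqref{foc} gives $P_i=P_i^\circ$. Symmetric firms are therefore active exactly when $s<1-P^\circ$. Their price falls strictly until it reaches $P^\circ$ at that search cost, and then stays there.

With asymmetric firms, one may lose its last switcher before the other does. The next result completes the description of a duopoly.

\begin{prop}\label{prop:inactive}
If $n=2$, then $P_j$ is nondecreasing on every interval on which $j$ is inactive. It is strictly increasing there if the rival is active and valuations are uniform.
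\end{prop}

\begin{proof}
Let $x=1+\dot P_i-\dot P_j$. Equation~\eqref{lin} for $j$ reads $\mu_jS_j\dot P_j=E_{ji}x$, with $E_{ji}\ge0$. If $i$ is inactive, then $E_{ji}=0$. If $i$ is active, its equation reads
\[
\mu_iS_i\dot P_i+X_i(1+\dot P_i)+Y_{ij}x=0.
\]
Then $x\le0$ would give $\dot P_j\le0$ and $\dot P_i\le-1$, making the left side negative. So $x>0$ and $\dot P_j\ge0$.

With uniform valuations and $i$ active, $E_{ji}/\mu_j$ equals $t_i$ if $t_i\le u_j$, and $u_j-m_j$ otherwise. Both are positive, because $m_j=A_j/G_j(u_j)<u_j$.
\end{proof}

For example, take uniform valuations, $c_1=0$, $c_2=0.9$ and $s\in(0.1,0.5)$. Firm 2 is inactive. Firm 1 is active, since otherwise $P_1=1/2$ and $T_1<1$. These prices are an equilibrium by Proposition~\ref{prop:exist} below, and $P_2$ strictly rises in $s$. So the conclusion of \citet{H20} that both prices fall needs the qualification that both firms are active, even with uniform valuations and equal initial demands.

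\section{Existence and limits to generalisation}\label{sec:ext}

Theorem~\ref{thm:main} describes the only candidate for a pure equilibrium. The next result gives cases in which the candidate is one.

\begin{prop}\label{prop:exist}
The prices $P(s)$ are an equilibrium in each of these cases:
\begin{enumerate}[(i)]
\item firms are symmetric;
\item $n=2$ and valuations are uniform;
\item $n=2$, $m_1\le P_2$ and $m_2\le P_1$, which is guaranteed if $c_1,c_2\ge0.41$.
\end{enumerate}
\end{prop}

\begin{proof}
Drop the index $i$ from $f,F,c$. For a nondecreasing $J\ge0$, let $\pi_J(p)=(p-c)\int_p^1f(v)J(v-p)\,dv$. Differentiating as in \eqref{parts} and Lemma~\ref{lem:deriv}, and using $f(v)+(p-c)f'(v)\ge0$,
\begin{align*}
\pi_J'(p)&\le J(1-p)\,[1-F(p)-(p-c)f(p)],\\
\pi_J''(p)&\le f(1)\,[(p-c)J'(1-p)-J(1-p)].
\end{align*}
By~\eqref{demand}, profit is $\pi_{\mu_iG_i}$ plus a linear function below $T_i$, and $\pi_{\mu_iG_i+K_i}$ above $T_i$. Its slope drops at $T_i$. The first inequality shows that profit is nonincreasing above $\max\{T_i,P_i^\circ\}$. It suffices to prove concavity below that point.

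In (i), $T_i>P^\circ$, and $G_i'(1-p)=0$ for $p<T_i$. In a duopoly, each summand has $J$ proportional to $F_j(b+z)$, with $b\in\{P_j,T_j\}$. In (ii), $b\ge1/2$, so $\pi_J''=(p-c)J'(1-p)-2J(1-p)\le0$.

In (iii), \eqref{conc} shows that $p-c\le b+1-p$ suffices. For $p\le P_i^\circ$ this holds because $P_i^\circ\le(1+c)/2$. For $p\le T_i$, only $b=T_j$ occurs, and $p-c\le m_i+s\le T_j$. Finally, if both costs are at least $0.41$, then Lemma~\ref{lem:bounds} gives $P_j\ge c_j+(1-c_j)/3.15>0.59\ge m_i$.
\end{proof}

Existence cannot be guaranteed in general. Take three firms with uniform valuations and zero costs, with $\mu_1=s=\varepsilon$ and $\mu_2=\mu_3$. Let $\varepsilon\to0$. From $\varepsilon\ge N_1\ge t_1(1-\varepsilon)/4$, it follows that $P_1\to1$. Also $P_2=P_3$ and $a_2\to1$. Summing~\eqref{foc} over firms shows that $P_2$ tends to the root $0.618\ldots$ of $P=1-P^2$. The second derivative of firm 1's profit at $P_1$ is $2\mu_1(T_2+u_1)(P_1-T_2-u_1)$, which is eventually positive. So there is no pure equilibrium for small $\varepsilon$.

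Nor can the requirement $f_i'\le0$ simply be dropped. Among the cdfs $v^\alpha$, Theorem~\ref{thm:main}(d) covers every $\alpha\le1$, and this range is exact.

\begin{prop}\label{prop:power}
Let firms be symmetric, with $c=0$ and $F(v)=v^\alpha$ for some $\alpha>1$. Fix $0<s<s'<1-\alpha^{-1/\alpha}$. For all large $n$, symmetric pure equilibria exist at both search costs, and firms are active in them. Every such equilibrium has a higher price at $s'$ than any at $s$.
\end{prop}

\begin{proof}
Let $V$ be the largest of $n-1$ valuations. At a common price $P$, condition \eqref{foc} is
\[
P\,\mathbb E f(\max\{P,V-s\})=1-F(P)F(P+s)^{n-1}.
\]
It has a solution in $(0,1)$ by the intermediate value theorem. Let $P^*$ be a limit point of solutions as $n\to\infty$, when $V\to1$. If $P^*\ge1-s$, the left side tends to $\alpha(P^*)^\alpha>1$, which is impossible. So $P^*<1-s$, the right side tends to one, and $P^*=1/f(1-s)$. This is strictly increasing in $s$.

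It remains to check that solutions are equilibria for large $n$. Let $W\le1-T$ be the best alternative of a consumer starting at the firm. For $p\le T$, the function $p[1-F(p+W)]$ is concave, because $f'\ge0$ and $p+W\le1$. So profit is concave there.

For $p\ge T$, demand is $Q(p)=\int_p^1f(v)J(v-p)\,dv$, where $J=\mu_iG_i+K_i$ is $F(T+z)^{n-2}$ times a nondecreasing function. Thus $J'\ge(n-2)J$ on $[0,1-T]$, and $-Q'\ge(n-2)Q$. Profit is nonincreasing on this range once $(n-2)s\ge1$.
\end{proof}

\section{Discussion}\label{sec:disc}

In a duopoly with the valuations studied here, the direction of a firm's price response depends only on whether anyone switches to it. Its size and its cost matter only through that fact. A regulator who makes search slightly cheaper, without making it free, should therefore expect every firm that wins switchers to raise its price, including a dominant one.

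The unqualified statement that all prices fall is false, by Propositions \ref{prop:inactive} and~\ref{prop:power}. The natural remaining statement is that Assumption~\ref{as} alone makes every active firm's price fall, for any number of firms. I have neither proved nor disproved it. What is left open is three or more asymmetric firms, with some valuations not uniform and some product worth its cost to more than a quarter of consumers. Mixed equilibria are also outside the results, and I do not claim that the elasticity bound $-1$ or the constant $1/4$ is the best possible.

\end{document}
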